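\documentclass[envcountsame,11pt]{llncs}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\Ct}{\mathfrak{C}_{\rm t}}
\newcommand{\Cc}{\mathfrak{C}_{\rm c}}
\newcommand{\Wt}{\mathfrak{W}_{\rm t}}
\newcommand{\Wc}{\mathfrak{W}_{\rm c}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\LinEq}{LinEq}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\spnewtheorem{myexample}[theorem]{Example}{\bfseries}{\itshape}
\spnewtheorem{myquestion}[theorem]{Question}{\bfseries}{\itshape}

\begin{document}
\title{Deciding Computability and Least Discrete Advice:\\
A Synthesis Theorem for Semialgebraic Problems}
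\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Many numerical problems are specified by first-order formulas over the real field. Whether such a problem is computable in the sense of Recursive Analysis, and how much discrete advice it needs otherwise, has been settled one problem at a time. We give an algorithm for all of them. From the formula it decides computability, finds the least amount of advice that may depend on the \emph{name} of the input, and writes the programs. It also decides Weihrauch reducibility to semialgebraic problems of finite range. On a compact domain, every semialgebraic problem turns out to be either discontinuous or computable in cubic time. These results rest on a criterion valid in every o-minimal structure: on a $d$-dimensional domain, continuous solvability is decided by a game of $d+1$ rounds.

If the advice must depend on the \emph{argument} alone, as in Ziegler's cardinal of discontinuity, there is no such algorithm. It is undecidable whether one bit suffices, and the cardinal is uncomputable even for single-valued functions. The two kinds of advice can be as far apart as $2$ and $d+1$.
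\end{abstract}

\section{Introduction}
Recursive Analysis \cite{Wei} computes with real numbers through rational approximations of known accuracy. Everything computable in this model is continuous, which excludes tasks as basic as finding an eigenvector of a symmetric matrix. \textsc{Ziegler} \cite{Zie} showed that such tasks often become computable when the input is accompanied by an integer from a finite range, and he proposed the size of that range as a complexity measure. He determined it for several problems in linear algebra, each time by a dedicated algorithm and a dedicated lower bound construction.

For a fixed matrix format, all these problems read ``given $x$, find $y$ with $\varphi(x,y)$'', where $\varphi$ is a first-order formula over the ordered field $\IR$. Compare two questions about $\varphi$:
\begin{enumerate}
\item[i)] Does every $x$ have such a $y$?
\item[ii)] Can such a $y$ be computed from approximations to $x$, and if not, how much advice is missing?
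\end{enumerate}
Tarski's decision procedure answers i). Question~ii) quantifies over programs and over infinite input streams. It is a real counterpart of Church's synthesis problem, which \textsc{B\"uchi} and \textsc{Landweber} solved for automata \cite{BL}. There are two ways to count advice in ii). We show that an algorithm answers the question for one of them, and that no algorithm does for the other.

\subsection{Motivating Examples}
The proofs for the following examples appear in Sections~\ref{s:Game} and \ref{s:Gap}.

\begin{myexample}\label{x:LinEq}
Let $\LinEq_{n,m}$ ask for a nonzero vector in the kernel of a real $n\times m$ matrix of rank at most $r:=\min(n,m-1)$. It is computable when the rank is supplied, and these $r+1$ advice values are necessary {\rm\cite[Section~4.1]{Zie}}. They remain necessary if the advice may depend on the approximations by which the matrix is presented.
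\end{myexample}

In other cases that freedom changes the answer completely.

\begin{myexample}\label{x:Sign}
Let $d\ge1$. Given a line through the origin of $\IR^{d+1}$, in the form of its orthogonal projection matrix, find the unit vector on it whose first nonzero coordinate is positive. Advice that may depend on the approximations needs exactly two values. Advice that depends only on the line needs exactly $d+1$.
\end{myexample}

Even without advice, the usual $\varepsilon$--$\delta$ test does not recognize the computable multivalued problems. Here and later we write
\[ \Sigma_d:=\{x\in\IR^d:1\ge x_1\ge\dots\ge x_d\ge0\},\qquad
\rk(x):=\text{number of positive coordinates of }x . \]

\begin{myexample}\label{x:Rounds}
Let $d\ge1$ and $x_0:=2$. For $x\in\Sigma_d$, let $f(x)$ consist of the numbers $x_j$ with $0\le j<\rk(x)$, together with $0$ if $\rk(x)<d$. This problem has no continuous realizer, but an opponent needs $d$ successive perturbations of the input to expose the fact.
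\end{myexample}

\subsection{Complexity Measures and Main Results}
We use the maximum norm. A \emph{name} of $x\in\IR^n$ is a sequence $(q_j)_{j\ge0}$ in $\IQ^n$ with $\|x-q_j\|<2^{-j}$. Names carry the product topology over the discrete set $\IQ^n$. A \emph{problem} $f:X\toto\IR^m$ assigns a nonempty set $f(x)$ to each $x$ in a nonempty set $X\subseteq\IR^n$. A \emph{realizer} maps every name of every $x\in X$ to a name of some $y\in f(x)$. We call $f$ \emph{continuous} or \emph{computable} if it has such a realizer. Continuity is the same as computability relative to some oracle, and for single-valued $f$ it has its usual meaning \cite{Wei}.

\begin{definition}[{\cite[Sections~1.2 and 2.4]{Zie}}]
\begin{enumerate}
\item[a)] $\Ct(f)$ is the least number of parts into which $X$ can be split so that $f$ is continuous on each part. It is called the \emph{cardinal of discontinuity}. Asking for computability on each part defines $\Cc(f)$.
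\item[b)] $\Wt(f)$ is the least number of parts into which the set of \emph{names} of points of $X$ can be split so that some realizer of $f$ is continuous on each part. Asking for computability on each part defines $\Wc(f)$. These are the measures of \emph{weak} advice.
\end{enumerate}
\end{definition}
Thus $\Wc(f)\le k$ says that there are $k$ machines such that, on every name, at least one prints a correct answer. No regularity is required of the parts.

We call a set or problem \emph{semialgebraic} if it is defined by a first-order formula over $(\IR,+,\cdot,<)$ without real parameters. Algorithms receive this formula as input.

\begin{theorem}\label{t:Main}
Let $f:X\toto\IR^m$ be semialgebraic and $d=\dim X$.
\begin{enumerate}
\item[a)] $\Wt(f)=\Wc(f)\le d+1$. This number, and machines attaining it, can be computed from the formula. In particular $f$ is computable iff it is continuous, and this property is decidable.
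\item[b)] Let $g$ be a semialgebraic problem with values in a finite set $\{1,\dots,k\}$. Then $f$ is Weihrauch reducible to $g$ iff it is continuously so reducible, and this is decidable from the two formulas.
\item[c)] If $X$ is compact and $f$ is continuous, then $f$ can be computed to precision $2^{-\ell}$ in time $O(\ell^3)$, from $O(\ell)$ bits of precision of the input.
\end{enumerate}
\end{theorem}
Neither the graph of $f$ nor the sets $f(x)$ have to be closed. In c), the constants depend on $f$ but the exponent does not.

\begin{theorem}\label{t:Undec}
\begin{enumerate}
\item[a)] For each $k\ge2$, the properties $\Ct(f)\le k$ and $\Cc(f)\le k$ are undecidable, even for semialgebraic problems with compact domain and finite range.
\item[b)] For some $k$, both are undecidable for single-valued semialgebraic functions $f:X\to\IR$ with compact domain.
\end{enumerate}
\end{theorem}

\subsection{Related Work, in particular Games and Tame Geometry}
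\begin{description}
\item[\sf Continuity of relations.]
\textsc{Brattka} and \textsc{Hertling} \cite{BH} showed that a problem with closed values is continuous iff it can be tightened to a lower semicontinuous one. This quantifies over relations. For compact relations, \textsc{Pauly} and \textsc{Ziegler} \cite{PZ} obtained a strict infinite hierarchy of necessary conditions whose limit is sufficient. Our criterion is a single first-order sentence.
\item[\sf Games.]
Infinite games for continuity and for Weihrauch reducibility appear in \cite{NP}. \textsc{Mourad} \cite{Mou} ranks discontinuities on Baire space by countable ordinals, using a game closely related to the one-tape case of ours. He shows that all countable ranks occur.
\item[\sf Tame geometry.]
Definable set-valued maps are continuous off a set of smaller dimension \cite{DP}, and iterated Glaeser refinement has been studied in o-minimal structures \cite{AT}. The idea that falling dimension stops a refinement process comes from this literature. For closed-valued problems without advice, decidability could be assembled from that idea and \cite{BH}, although we have not seen it stated. With advice one must also keep track of the promises made by idle machines, which is the task of Lemma~\ref{l:Collapse}.
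\item[\sf Single-valued functions.]
\textsc{Skordev} \cite{Sko} proved that continuous semialgebraic functions are computable. Levels of discontinuity are due to \textsc{Hertling} \cite{Her}. Degrees of functions with finite range are described by labelled forests, see \cite{HS}. The measure $\Ct$ is called \emph{basesize} in \cite{Pau}.
\item[\sf Topological obstructions.]
Our proof for Example~\ref{x:Sign} is the classical bound for the Schwarz genus of a double cover; compare \cite{Sma}. Deriving undecidability of a solvability question from contractibility of loops is an idea from distributed computing \cite{GK,HR}.
\end{description}

\section{Specifications and their Games}
Fix an o-minimal expansion of the real field. \emph{Definable} means definable in it, with parameters. We put $\dim\emptyset=-\infty$ and use the following standard results.

\begin{fact}[{\cite{vdD,BCR,BPR}}]\label{f:Tame}
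\begin{enumerate}
\item[a)] A definable set is a finite disjoint union of locally closed definable cells. The cells can be chosen so that a given definable map is continuous on each. Every definable problem has a definable single-valued selection.
\item[b)] $\dim(\cl Z\setminus Z)<\dim Z$ for every nonempty definable $Z$.
\item[c)] A definable set covered by countably many definable sets of dimension at most $e$ has dimension at most $e$.
\item[d)] For semialgebraic sets, quantifier elimination and cell decomposition are effective. A positive semialgebraic function of $\rho\in(0,1)$ exceeds $\rho^C$ for some integer $C$ and all small $\rho$.
\end{enumerate}
\end{fact}
Item~c) is Baire's theorem, since a definable subset of smaller dimension is nowhere dense in a cell.

\subsection{Machines with Several Tapes}
Computability, weak advice and Weihrauch reducibility will be instances of one notion. Picture a machine with several output tapes, some of which may stall forever.

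\begin{definition}
A \emph{specification} consists of a nonempty set $X\subseteq\IR^n$, finitely many tapes $i$ with output spaces $\IR^{m_i}$, and, for certain nonempty sets $I$ of tapes, relations
\[ R_I\subseteq X\times Y_I,\qquad Y_I:=\prod\nolimits_{i\in I}\IR^{m_i}. \]
A \emph{solution} is a family of partial maps $M_i$ from names to $\IR^{m_i}$ with the following property: for every name $p$ of every $x\in X$ there is an $I$ such that all $M_i(p)$, $i\in I$, are defined and $(M_i(p))_{i\in I}\in R_I(x)$. The solution is \emph{continuous} or \emph{computable} if all $M_i$ are.
\end{definition}

Recall \cite{BGP} that a Weihrauch reduction of $f$ to $g$ is a pair $K,H$ of computable maps as follows. For each name $p$ of an input $x$ of $f$, $K(p)$ names an input $u$ of $g$, and $H(p,q)$ names an element of $f(x)$ whenever $q$ names an element of $g(u)$. A continuous reduction requires only that $K$ and $H$ be continuous.

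\begin{observation}\label{o:Instances}
\begin{enumerate}
\item[a)] Take tapes $1,\dots,k$ and let each $R_{\{i\}}$ be the graph of $f$. There is a continuous (computable) solution iff $\Wt(f)\le k$ (respectively $\Wc(f)\le k$).
\item[b)] Let $g$ have values in $\{1,\dots,k\}$. Take tapes $0,\dots,k$ and put, for nonempty $J\subseteq\{1,\dots,k\}$,
\[ R_{\{0\}\cup J}(x):=\big\{\big(u,(y_i)_{i\in J}\big): u\in\dom g,\ g(u)=J,\ y_i\in f(x)\text{ for all }i\in J\big\}. \]
There is a continuous (computable) solution iff $f$ reduces continuously (computably) to $g$.
\end{enumerate}
\end{observation}
\begin{proof}
In a), tape $i$ carries the realizer on the $i$-th part. Conversely, assign each name to the first tape that succeeds on it. In b), tape $0$ carries $K(p)$, and tape $i$ carries $H(p,q)$ for a fixed computable name $q$ of $i$. Conversely, let $K$ print tape $0$, and let $H$ read $i$ from $q$ and print tape $i$.
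\qed\end{proof}

\subsection{Witnesses of Discontinuity as Strategies}\label{s:Game}
A \emph{box} is a nonempty product of open intervals, possibly unbounded. It is \emph{rational} if it is bounded and has rational endpoints. A tuple $V=(V_i)$ of boxes $V_i\subseteq\IR^{m_i}$ records what the tapes have promised about their limits. The tuple $V^\circ:=(\IR^{m_i})_i$ promises nothing. Write $V_I:=\prod_{i\in I}V_i$. For a box $B=\prod_{i\in I}B_i$ in $Y_I$, let $V[B]$ arise from $V$ by replacing $V_i$ with $B_i$ for all $i\in I$.

\begin{definition}\label{d:W}
Put $W_0(V):=X$. Let $x\in W_{j+1}(V)$ iff there are $I$ and $y\in R_I(x)\cap V_I$ such that, for every box $B$ with $y\in B\subseteq V_I$,
\[ x\text{ is an interior point of }W_j(V[B])\text{ relative to }X . \]
We call $(I,y)$ a \emph{certificate} for $x\in W_{j+1}(V)$.
\end{definition}
So $W_j(V)$ is the set of inputs from which a Solver survives $j$ rounds of the following game. The Solver answers the current input $x$ with $I$ and $y\in R_I(x)\cap V_I$. The Opponent demands a precision, in the form of a box $B$ with $y\in B\subseteq V_I$. The Solver chooses a neighbourhood of $x$. The Opponent picks the next input in it, and $V$ becomes $V[B]$.

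Induction on $j$ gives
\begin{equation}\label{e:Mono}
W_{j+1}(V)\subseteq W_j(V),\qquad\text{and}\qquad
W_j(V)\subseteq W_j(V')\quad\text{if }V_i\subseteq V'_i\text{ for all }i .
\end{equation}
For each $j$, the condition $x\in W_j(V)$ is a first-order formula in $X$, the $R_I$, the point $x$ and the endpoints of $V$. Infinite endpoints are handled by a finite case distinction.

\begin{lemma}\label{l:Necessary}
If there is a continuous solution in which each $M_i$ takes its values in $V_i$, then $W_j(V)=X$ for all $j$.
\end{lemma}
\begin{proof}
For a finite sequence $w=(q_0,\dots,q_{l-1})$ in $\IQ^n$, let $U_w$ be the set of $x\in X$ with $\|x-q_t\|<2^{-t}$ for all $t<l$. It is open in $X$, and each of its points has a name beginning with $w$. Say that $V$ \emph{holds at} $w$ if $M_i(p)\in V_i$ for all $i$ and all $p\in\dom M_i$ beginning with $w$. We show by induction on $j$, for all $V$ and $w$, that $U_w\subseteq W_j(V)$ whenever $V$ holds at $w$. The empty $w$ then gives the lemma.

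The case $j=0$ is trivial. For the step, let $x\in U_w$ and choose a name $p$ of $x$ beginning with $w$. The solution provides $I$ and $y=(M_i(p))_{i\in I}\in R_I(x)\cap V_I$. Let $B$ be a box with $y\in B\subseteq V_I$. By continuity, $V[B]$ holds at some longer prefix $w'$ of $p$. Hence $x\in U_{w'}\subseteq W_j(V[B])$. So $(I,y)$ certifies $x\in W_{j+1}(V)$.
\qed\end{proof}

\begin{proof}[Example~\ref{x:LinEq}]
The Opponent starts with $A=0$. Suppose the Solver answers $y$ on some tape, at a matrix $A$ of rank less than $r$. The Opponent demands a box disjoint from $y^\bot$ and moves to $A+\delta\,wy^{\rm T}$, where $w$ is outside the range of $A$ and $\delta>0$ is small. The rank rises by one and the kernel becomes $\ker A\cap y^\bot$. Since the kernels only shrink, this tape can never answer again. The $r+1$ rounds therefore need $r+1$ tapes, and Lemma~\ref{l:Necessary} gives $\Wt(\LinEq_{n,m})\ge r+1$.
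\qed\end{proof}

\begin{proof}[Example~\ref{x:Rounds}]
We use one tape and show $W_d(V^\circ)=\Sigma_d\neq W_{d+1}(V^\circ)$. Call the answers $x_j$ with $j<\rk(x)$ \emph{safe}. They stay correct near $x$ and vary continuously, so a Solver who can give one survives forever.

Let the Opponent play inputs of ranks $0,1,\dots,d$ in turn. At rank $0$ the only answer is $0$. After the answer $0$ at an input $x$ of rank $r<d$, he demands a box whose closure misses $x_0,\dots,x_r$. At a sufficiently close input of rank $r+1$, no safe answer lies in that box. So the Solver must repeat $0$ until the rank is $d$, where he has no answer.

Conversely, let the Solver give a safe answer when he can, and $0$ otherwise. After answering $0$, he chooses a neighbourhood in which the currently vanishing coordinates stay inside the demanded box. If the rank then rises by two or more, one of these coordinates is a safe answer. So, until a safe answer becomes available, the rank in round $j$ is at most $j-1$. Hence he survives $d$ rounds.
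\qed\end{proof}

\subsection{The Game is Decided after $d+1$ Rounds}
\begin{lemma}\label{l:Collapse}
Let the specification be definable and $d=\dim X$. Then for all $j$ and $V$,
\[ \dim\big(W_j(V)\setminus W_{j+1}(V)\big)\le d-j . \]
In particular $W_{d+1}(V)=W_{d+2}(V)$ for all $V$.
\end{lemma}
\begin{proof}
Write $Z_j(V):=W_j(V)\setminus W_{j+1}(V)$. We use induction on $j$, simultaneously for all $V$. The case $j=0$ is trivial.

Let $j\ge1$ and $x\in Z_j(V)$. Choose a certificate $(I,y)$ for $x\in W_j(V)$. It does not certify $x\in W_{j+1}(V)$. So there is a box $B$ with $y\in B\subseteq V_I$ such that $x$ is not interior to $W_j(V[B])$. By (\ref{e:Mono}) we may shrink $B$ and assume it rational. Since $x$ is interior to $W_{j-1}(V[B])$, it lies in the closure of $Z_{j-1}(V[B])$.

On the other hand, $(I,y)$ also certifies $x\in W_j(V[B])$, because $V[B][B']=V[B']$ for all boxes $B'\subseteq B$. Thus $x\notin Z_{j-1}(V[B])$. We have shown
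\[ Z_j(V)\;\subseteq\;\bigcup_I\ \bigcup_{B\subseteq Y_I\text{ rational}}
\Big(\cl{Z_{j-1}(V[B])}\setminus Z_{j-1}(V[B])\Big). \]
By the induction hypothesis and Fact~\ref{f:Tame}b), each of these countably many sets has dimension at most $d-j$. Now apply Fact~\ref{f:Tame}c).
\qed\end{proof}

\section{Synthesis}
Throughout this section the specification is definable, $d=\dim X$, and $W:=W_{d+1}$. Lemma~\ref{l:Collapse} says that $W$ reproduces itself:
\begin{equation}\label{e:Fix}
\parbox{0.85\textwidth}{If $x\in W(V)$, there are $I$ and $y\in R_I(x)\cap V_I$ such that $x$ is interior to $W(V[B])$ for all boxes $B$ with $y\in B\subseteq V_I$.}
\end{equation}
So the Solver can play forever. As $R_I$ need not be closed, we must also steer the limit of his answers into it, which we do by the standard device for $G_\delta$ sets. Split the complement of $R_I$ in $\IR^n\times Y_I$ into cells $E$, and put
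\[ F^I_\rho:=\bigcup\nolimits_E\big\{z\in\cl E:\ \|z\|\le1/\rho,\ \|z-z'\|\ge\rho\text{ for all }z'\in\cl E\setminus E\big\}. \]
These sets are compact, uniformly definable in $\rho>0$, and grow as $\rho$ decreases. Since cells are locally closed, their union is the complement of $R_I$.

\subsection{From Survival to Machines}
\begin{theorem}\label{t:Synth}
\begin{enumerate}
\item[a)] A definable specification has a continuous solution iff $W_{d+1}(V^\circ)=X$.
\item[b)] For semialgebraic specifications this condition is decidable. If it holds, a computable solution exists and can be found from the formulas.
\end{enumerate}
\end{theorem}
\begin{proof}
Necessity is Lemma~\ref{l:Necessary}. Suppose $W(V^\circ)=X$. Given a name of $x\in X$, our machine maintains a tuple $V$ with $x\in W(V)$, starting from $V^\circ$. At stage $s=0,1,2,\dots$ it searches for a set $I$ and rational boxes $U\subseteq\IR^n$, $B\subseteq Y_I$ such that
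\begin{enumerate}
\item[i)] $x\in U$;
\item[ii)] $U\cap X\subseteq W(V[B])$;
\item[iii)] $\cl B\subseteq V_I$ and $\diam B<2^{-s}$;
\item[iv)] $\cl U\times\cl B$ is disjoint from $F^I_{2^{-s}}$.
\end{enumerate}
It then appends the centre of $B_i$ to tape $i$ for each $i\in I$, and replaces $V$ with $V[B]$. By i) and ii), the invariant is preserved.

The search succeeds. Indeed, take $(I,y)$ from (\ref{e:Fix}). The point $(x,y)$ lies outside the compact set $F^I_{2^{-s}}$, so a small $B\ni y$ and then a small $U\ni x$ satisfy i)--iv). Condition~i) is semi-decidable from the name. Conditions ii)--iv) concern finite data only and can be stored in an oracle.

Some $I$ is used at infinitely many stages. For $i\in I$, the boxes of tape $i$ are nested as in iii), so they have a single common point $y_i$. Entry $j$ of that tape is printed at a stage $s\ge j$, so the tape is a name of $y_i$. Put $y=(y_i)_{i\in I}$. At every stage $s$ that uses $I$ we have $(x,y)\in U\times B$, hence $(x,y)\notin F^I_{2^{-s}}$. As there are infinitely many such stages, $(x,y)\in R_I$. This proves a).

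In the semialgebraic case, the criterion and conditions ii)--iv) are first-order sentences that can be written down from the given formulas. Fact~\ref{f:Tame}d) decides them, so no oracle is needed.
\qed\end{proof}

\subsection{Compact Domains: Cubic Time}
For time bounds we assume as usual that entry $j$ of the input name is dyadic with $O(j)$ bits.

\begin{theorem}\label{t:Time}
Let a semialgebraic specification with compact $X$ have a continuous solution. Suppose that it has only one tape, or that all $R_I$ are bounded. Then there is a computable solution such that, on every name and for every $\ell\ge1$, some tape holds $\ell$ entries after $O(\ell^3)$ steps and after reading $O(\ell)$ input entries.
\end{theorem}
The idea is that one step of the strategy costs at most a constant factor in the number of digits. We let each step gain the same factor.

\begin{proof}
First, $W(V^*)=X$ for some tuple $V^*$ of bounded boxes. If the $R_I$ are bounded, restrict each $M_i$ to the preimage of a large box and apply Lemma~\ref{l:Necessary}. If there is one tape, (\ref{e:Fix}) makes every $x$ interior to $W(B)$ for some bounded $B$, and we use compactness and (\ref{e:Mono}).

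\smallskip\noindent\emph{States.}
A \emph{state} $z=(U,V)$ consists of a bounded box $U\subseteq\IR^n$ and a tuple $V$ of bounded boxes. We identify it with its vector of endpoints in some $\IR^N$. Call it \emph{sound} if $U\cap X\subseteq W(V)$, and let $\Omega$ be the interior of the set of sound states. Write $A\Subset A'$ for $\cl A\subseteq A'$, componentwise for tuples. Then:
\begin{enumerate}
\item[($\alpha$)] If $(U,V)$ is sound, $U'\Subset U$ and $V\Subset V'$, then $(U',V')\in\Omega$, by (\ref{e:Mono}).
\item[($\beta$)] If $(U,V)\in\Omega$, then $\cl U\cap X\subseteq W(V^-)$ for some $V^-\Subset V$. To see this, enlarge $U$ and shrink $V$ slightly.
\end{enumerate}

\noindent\emph{Transitions.}
Let $\Theta_\rho$ be the set of triples $(z,x,z')$, with $z=(U,V)$ a state, $x\in\IR^n$ and $z'=(U',V')\in\Omega$, such that $x\in U'$, $V'\Subset V$, and for some $I$
\begin{equation}\label{e:Step}
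\diam V'_I<\rho\qquad\text{and}\qquad\big(\cl{U'}\times\cl{V'_I}\big)\cap F^I_\rho=\emptyset .
\end{equation}
This set is open, and semialgebraic uniformly in $\rho$.

We claim that for all $\rho>0$, $z=(U,V)\in\Omega$ and $x\in\cl U\cap X$ there is a $z'$ with $(z,x,z')\in\Theta_\rho$. Take $V^-$ from ($\beta$), and $(I,y)$ from (\ref{e:Fix}) for $x\in W(V^-)$. Choose a box $V'_I\Subset V_I$ around $y$, of diameter less than $\rho$, with $\{x\}\times\cl{V'_I}$ disjoint from $F^I_\rho$. For $i\notin I$ choose $V^-_i\Subset V'_i\Subset V_i$. Choose a box $B\Subset V'_I$ with $y\in B\subseteq V^-_I$. By (\ref{e:Fix}), $(U'',V^-[B])$ is sound for some $U''\ni x$. A small box $U'\Subset U''$ around $x$ satisfies (\ref{e:Step}), and $(U',V')\in\Omega$ by ($\alpha$). This proves the claim.

\smallskip\noindent\emph{A polynomial margin.}
Let $\Omega_\rho$ be the compact set of those $z$ with $\|z\|\le1/\rho$ whose open $\rho$-ball lies in $\Omega$. Call $(z,x,z')$ \emph{$(\rho,\eta)$-deep} if its open $\eta$-ball lies in $\Theta_\rho$ and $\|z'\|\le1/\eta$. In that case $z'\in\Omega_\eta$. Let $P(\rho,\eta)$ be the statement
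\[ \text{for all }z=(U,V)\in\Omega_\rho\text{ and }x\in\cl U\cap X,\text{ some }(z,x,z')\text{ is }(\rho,\eta)\text{-deep}. \]
For fixed $\rho$, these pairs $(z,x)$ form a compact set. By the claim, each has a $z'$ making it $(\rho,2\eta)$-deep for some $\eta>0$. The same $z'$ makes all pairs within distance $\eta$ of it $(\rho,\eta)$-deep. A finite subcover shows that $P(\rho,\eta)$ holds for some $\eta>0$.

The statement $P$ is semialgebraic and persists when $\eta$ decreases. Apply Fact~\ref{f:Tame}d) to the function $\rho\mapsto\sup\{\eta\le1:P(\rho,\eta)\}$. We obtain an integer $C\ge2$ such that $P(\rho,4\rho^C)$ holds for all small $\rho$.

\smallskip\noindent\emph{The algorithm.}
At the beginning of a stage we have $\rho=2^{-L}$ and a state $z=(U,V)\in\Omega_\rho$ whose coordinates are dyadic with $O(L)$ bits, and the input $x$ lies in $U$. To start, take dyadic $U\supseteq X$ and $V\Supset V^*$, which lie in $\Omega$ by ($\alpha$), and a sufficiently large constant $L$.

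Put $\rho':=\rho^C$ and read $q$ with $\|q-x\|<\rho'$. By $P(\rho,4\rho')$, the set
\[ A:=\{z'':(z,q,z'')\text{ is }(\rho,3\rho')\text{-deep}\} \]
is nonempty. It lies in the cube of radius $1/\rho'$ about $0$. Repeatedly bisect this cube in all coordinates, keeping a subcube that meets $A$. After $O(L)$ bisections its centre $z'=(U',V')$ is at distance less than $\rho'$ from a point of $A$. Then $(z,x,z')$ is $(\rho,\rho')$-deep, so $z'\in\Omega_{\rho'}$ and $x\in U'$. Find $I$ satisfying (\ref{e:Step}). For $i\in I$, repeat the centre of $V'_i$ on tape $i$ until that tape has $L$ entries. Continue with $z'$ and $\rho'$.

Some $I$ is used infinitely often, and (\ref{e:Step}) gives correctness exactly as in Theorem~\ref{t:Synth}.

Whether a cube meets $A$ is expressed by one fixed first-order formula in the cube, $z$, $q$, $\rho$ and $\rho'$. Likewise (\ref{e:Step}) is a fixed formula. Their quantifiers are eliminated once, in advance. Each test then evaluates a fixed list of polynomials at dyadic numbers of $O(L)$ bits, in time $O(L^2)$. So a stage takes time $O(L^3)$. Since $L$ is multiplied by $C$ at each stage, the first stage with $L\ge\ell$ has $L=O(\ell)$ and ends after $O(\ell^3)$ steps in total.
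\qed\end{proof}

\section{Applications}
\subsection{Levels and Least Weak Advice}
Put $X_0:=X$. Let $X_{j+1}$ be the set of points of $X_j$ that have no neighbourhood in $X_j$ on which $f$ is continuous. The \emph{level} $\Lev(f)$ is the least $j$ with $X_j=\emptyset$; compare \cite{Her} and \cite[Section~1.3]{Zie}.

\begin{corollary}\label{c:Level}
For semialgebraic $f$, the sets $X_j$ are semialgebraic and can be computed from the formula, and $f$ is computable on each $X_j\setminus X_{j+1}$. Moreover
\[ \Wt(f)\le\Ct(f)\le\Cc(f)\le\Lev(f)\le\dim X+1 . \]
\end{corollary}
\begin{proof}
By Theorem~\ref{t:Synth}a), continuity of $f$ on $X_j\cap U$ is a first-order property of the box $U$. We may use $n+1$ rounds for all $U$, by Lemma~\ref{l:Collapse}. So a formula for $X_j$ yields one for $X_{j+1}$.

Every point of $X_j\setminus X_{j+1}$ lies in a rational box $U$ with $f$ continuous on $X_j\cap U$. An oracle machine can search for such a box and then run its realizer. So $f$ is continuous on $X_j\setminus X_{j+1}$, and computable there by Theorem~\ref{t:Synth}b).

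Split a nonempty $X_j$ into cells $E$ on which a definable selection of $f$ is continuous. A point of $X_j$ outside all sets $\cl E\setminus E$ has a neighbourhood in $X_j$ contained in its own cell. By Fact~\ref{f:Tame}b), $\dim X_{j+1}<\dim X_j$. This gives the last two inequalities. The first two are immediate from the definitions.
\qed\end{proof}

\begin{proof}[Theorem~\ref{t:Main}]
For a), apply Theorem~\ref{t:Synth} to the specifications of Observation~\ref{o:Instances}a), for $k=1,2,\dots$ in turn. By Corollary~\ref{c:Level}, the criterion holds for some $k\le d+1$. Item~b) is Theorem~\ref{t:Synth} with Observation~\ref{o:Instances}b). Item~c) is Theorem~\ref{t:Time} for one tape.
\qed\end{proof}

Both $\Wt(f)$ and $\Lev(f)$ can thus be computed. When they agree, they determine $\Ct(f)$ and $\Cc(f)$, and the sets $X_j\setminus X_{j+1}$ are optimal advice classes.

\subsection{A Kreitz--Weihrauch Theorem for Relations}
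Ziegler \cite[Section~3.1]{Zie} asked whether a relation on $\IR$ must have a continuous realizer if it satisfies
\begin{equation}\label{e:Weak}
\forall x\in X\ \exists y\in f(x)\ \forall\varepsilon>0\ \exists\delta>0\ \forall x'\in X:\quad
\|x'-x\|<\delta\ \Rightarrow\ \exists y'\in f(x'):\|y'-y\|<\varepsilon .
\end{equation}
For arbitrary relations the answer is negative \cite{BH,PZ}. For one tape, (\ref{e:Weak}) is precisely the statement $W_2(V^\circ)=X$. So Theorem~\ref{t:Synth}a) and Example~\ref{x:Rounds} give the full answer in the tame case.

\begin{corollary}
For definable problems on domains of dimension at most one, (\ref{e:Weak}) is equivalent to the existence of a continuous realizer. In dimension $d$, the $(d+1)$-round condition is equivalent to it. For each $d\ge1$, the $d$-round condition is insufficient even for semialgebraic problems.
\end{corollary}

\section{Advice that Depends on the Argument Only}
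We call a colouring of $X$ \emph{valid} if $f$ is continuous on each colour class.

\subsection{An Unbounded Gap}\label{s:Gap}
\begin{proof}[Example~\ref{x:Sign}]
Let $f(P)$ be the required vector for the projection $P$. From a name of $P$ one can find an index $j$ with $P_{jj}>0$ and compute $v=Pe_j/\sqrt{P_{jj}}$. One of $v$ and $-v$ equals $f(P)$, so $\Wc(f)\le2$. If the least such $j$ is supplied, then $v=f(P)$. So $\Cc(f)\le d+1$.

Let $D_1,\dots,D_k$ be the nonempty classes of a valid colouring, and put $E_c:=f(D_c)\subseteq S^d$. No $v\in E_c$ is a limit of points $-v_t$ with $v_t\in E_c$. Otherwise the projections belonging to $v_t$ would converge within $D_c$ to that of $v$, while their values converge to $-v$. Hence the continuous odd function
\[ \phi_c(v):=\dist(v,-E_c)-\dist(v,E_c) \]
vanishes nowhere on $E_c\cup-E_c$. These sets cover $S^d$, so $(\phi_1,\dots,\phi_k)$ is an odd map from $S^d$ to $\IR^k\setminus\{0\}$. The Borsuk--Ulam theorem gives $k\ge d+1$. In particular $f$ is discontinuous, so $\Wt(f)=2$.
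\qed\end{proof}

\subsection{Loops and Covers}
By the Novikov--Boone theorem there is a finite two-dimensional simplicial complex $K$ in which contractibility of closed edge paths is undecidable \cite{Sti}. Fix one, with vertex set $Y$. After barycentric subdivision, every set of pairwise adjacent vertices spans a simplex. A \emph{non-edge} is a pair of distinct non-adjacent vertices. There is at least one.

Let $T:=[0,1]^2$. Write a given closed edge path as a piecewise linear map $\gamma:\partial T\to|K|$ with rational breakpoints. Let $\gamma_v$ be its barycentric coordinates, and put $A_v:=\{t\in\partial T:\gamma_v(t)=0\}$. Call a family $(C_v)_{v\in Y}$ of subsets of $T$ \emph{compatible} if $C_v\cap A_v=\emptyset$ for all $v$, and $C_v\cap C_w=\emptyset$ for all non-edges $\{v,w\}$.

\begin{lemma}\label{l:Cover}
\begin{enumerate}
\item[a)] If $\gamma$ is contractible, there is a compatible family of closed semialgebraic sets whose interiors in $T$ cover $T$.
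\item[b)] If $T$ has a compatible open cover, then $\gamma$ is contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Extend $\gamma$ to $h:T\to|K|$. Choose a rational grid on whose squares every $h_v$ varies by less than $1/3$. Let $C_v$ be the union of the closed squares that meet $\{h_v\ge1/3\}$. Then $h_v>0$ on $C_v$, which gives compatibility. Every $t$ has $h_v(t)\ge1/3$ for some $v$, and is then interior to $C_v$.

b) Take a partition of unity $(h_v)$ subordinate to the cover. At each $t$, the vertices with $h_v(t)>0$ are pairwise adjacent. So $h$ maps $T$ into $|K|$. For $t\in\partial T$, $h_v(t)>0$ implies $\gamma_v(t)>0$. Hence $h|_{\partial T}$ is linearly homotopic to $\gamma$.
\qed\end{proof}

For each part of Theorem~\ref{t:Undec} we compute from $\gamma$ a problem $f$ such that
\begin{equation}\label{e:Reduction}
\Cc(f)\le k\ \text{ if $\gamma$ is contractible},\qquad \Ct(f)>k\ \text{ otherwise}.
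\end{equation}
For the first half, a valid colouring with semialgebraic classes suffices, by Theorem~\ref{t:Main}a).

\subsection{One Bit of Advice}
A problem with finite range is continuous on a set $D$ iff every point of $D$ has a neighbourhood in $D$ on which a single value is correct. Indeed, a continuous realizer commits to its value after a finite prefix of the name. Conversely, an oracle can list suitable rational boxes with their values.

\begin{proof}[Theorem~\ref{t:Undec}a]
We begin with $k=2$. For each non-edge $e=\{v,w\}$ take a triangle $\{(r,s):|s|\le r\le1\}$. Glue all these triangles at their corners $(0,0)$ to one point $a$, and call the result $M$. Apart from $a$, the triangle of $e$ consists of the segment $b_e:=\{s=0\}$ and the two halves $H_{e,v}:=\{s<0\}$ and $H_{e,w}:=\{s>0\}$. The halves are open in $M$. Let $\{\bar v:v\in Y\}$ be a disjoint copy of $Y$, and encode both sets by integers. Define $f$ on $T\times M$ by
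\[ f(t,a):=\{v:t\notin A_v\},\qquad
f:=\{\bar v,\bar w\}\text{ on }T\times b_{\{v,w\}},\qquad
f:=(Y\setminus\{v\})\cup\{\bar v\}\text{ on }T\times H_{e,v}. \]

Suppose $\gamma$ is contractible, and take $(C_v)$ from Lemma~\ref{l:Cover}a). Give colour $2$ to all sets $T\times b_e$ and $C_v\times H_{e,v}$, and colour $1$ to the rest. We check validity at each point.
\begin{itemize}
\item On the open set $T\times H_{e,v}$, the problem is constant.
\item Consider a point of $T\times b_e$ over $t$, where $e=\{v,w\}$. One of the closed sets $C_v,C_w$ misses $t$, say $C_w$. Then $\bar v$ is correct at all nearby points of colour $2$.
\item At $(t,a)$, choose $v$ with $t$ interior to $C_v$. Then $v$ is correct at all points of colour $1$ in $C_v\times M$.
\end{itemize}

Conversely, take any valid $2$-colouring. Near $(t,a)$, a single $v\in Y$ is correct at all points that have the colour of $(t,a)$. No value in $Y$ is correct on $T\times b_e$. So all points of the sets $T\times b_e$ near $(t,a)$ have the other colour. It follows that $(t',a)$ has the colour of $(t,a)$ for $t'$ near $t$, since otherwise the points of $T\times b_e$ near $(t',a)$ could have neither colour. As $T$ is connected, we may assume that all of $T\times\{a\}$ has colour $1$.

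Let $U_v$ be the set of $t$ such that $v$ is correct at all points of colour $1$ in some neighbourhood of $(t,a)$. These sets are open, they cover $T$, and $U_v\cap A_v=\emptyset$. Suppose $t\in U_v\cap U_w$ for a non-edge $e=\{v,w\}$. Then near $(t,a)$ colour $1$ is absent from $T\times(b_e\cup H_{e,v}\cup H_{e,w})$. So some point of $T\times b_e$ has a whole neighbourhood of colour $2$. But no value is correct on $b_e$, $H_{e,v}$ and $H_{e,w}$ together, a contradiction. The cover is therefore compatible, and $\gamma$ is contractible. This proves (\ref{e:Reduction}) for $k=2$.

To pass from $k$ to $k+1$, replace the compact domain $X$ by the cone $\{(rx,r):x\in X,\ 0\le r\le1\}$. Assign $f(x)$ to $(rx,r)$ for $r>0$, and one new value to the apex. A valid $k$-colouring of $X$ extends along the rays, with a new colour for the apex. Conversely, in a valid colouring of the cone, the colour of the apex occurs nowhere else near the apex. So it is absent from the copy of $X$ at some small height $r$.
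\qed\end{proof}

\subsection{Single-Valued Functions}
A single-valued function offers no choice of outputs. We therefore let the colours themselves be the vertices of $K$, and use the following lemma to control them.

\begin{lemma}\label{l:Rigid}
Let $k\ge2$, $f:X\to\IR$, and $S_0,\dots,S_{k-1}\subseteq X$ with $S_i\subseteq\cl{S_{i+1}}$. Suppose that, for $i<i'$ and $x\in S_i$, the values of $f$ on $S_{i'}$ near $x$ are bounded away from $f(x)$. If $S_0$ is connected, then it is monochromatic in every valid $k$-colouring.
\end{lemma}
\begin{proof}
Every $x\in S_i$ has a neighbourhood in which its colour is absent from all $S_{i'}$ with $i'>i$. Take such an open neighbourhood of $x\in S_0$, and suppose it contains $x'\in S_0$ of another colour. Shrink it to such a neighbourhood of $x'$ and pick a point of $S_1$ there. Shrink it around that point and pick a point of $S_2$, and so on. Together with $x$ and $x'$ we obtain $k+1$ distinct colours, which is impossible. So the colour is locally constant on $S_0$.
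\qed\end{proof}

\begin{proof}[Theorem~\ref{t:Undec}b]
Let $k:=|Y|$, and use $Y$ as the set of colours. Every piece attached below is placed in fresh coordinates, so that it meets the rest only where stated. We put $\dist(t,\emptyset):=2$.

\smallskip\noindent\emph{Step 1: prescribed colours.}
A \emph{constraint} $(A,e)$ is either $(T,e)$ for a non-edge $e$, or $(A_v,\{v\})$ for a vertex $v$. For each constraint, list $Y\setminus e=\{u_1,\dots,u_j\}$ and attach $A\times\Sigma_{j+1}$ to $T$ along $A\times\{0\}$. Call $(t,z)$ a \emph{top point} if $\rk z=j+1$. Let $f:=1$ at top points and $f:=0$ elsewhere. \emph{Prescribe} the colour $u_i$ for the points with $\rk z=i$, where $1\le i\le j$. We claim that a valid colouring obeying the prescriptions exists iff $\gamma$ is contractible, and that it can then be chosen semialgebraic.

Suppose $\gamma$ is contractible, and take $(C_v)$ from Lemma~\ref{l:Cover}a). Colour $t\in T$ by the first $v$ with $t\in C_v$. Colour the top points of $(A_v,\{v\})$ by $v$. For $(T,\{v,w\})$, colour the top points over $t$ by $w$ if $\dist(t,C_v)<\dist(t,C_w)$, and by $v$ otherwise. The top points form an open set. Those of a constraint $(A,e)$ have colours in $e$, unlike its prescribed points. By compatibility, no top points of colour $v$ accumulate at a point of $C_v$. So the colouring is valid.

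Conversely, take a valid colouring obeying the prescriptions, and let $D_v$ be the class of $v$ within $T$. A point of value $0$ has a neighbourhood in which no top point has its colour. Fix a constraint $(A,e)$ and an open set meeting $A$. By passing successively to such neighbourhoods of points of ranks $1,\dots,j$, we find in the open set a top point of this constraint whose colour lies in $e$.

For $(A_v,\{v\})$ this gives $D_v\cap A_v=\emptyset$. For a non-edge $\{v,w\}$ it gives $D_v\cap\cl{D_w}=\emptyset$. Indeed, otherwise we could first exclude $v$ from the top points near a point of $D_v$, and then also $w$ near a point of $D_w$ in that neighbourhood. Consequently the open sets
\[ U_v:=\{t\in T\setminus A_v:\ \dist(t,D_v)<\dist(t,D_w)\text{ for all non-edges }\{v,w\}\} \]
contain the $D_v$ and form a compatible cover. Lemma~\ref{l:Cover}b) proves the claim.

\smallskip\noindent\emph{Step 2: separating and connecting.}
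For each pair of colours $u\neq u'$, add a disjoint copy of $\Sigma_k$ with $f(z):=\rk(z)\bmod k$. Prescribe $u$ at its origin and $u'$ at $(1,0,\dots,0)$. Colouring this copy according to the value of $f$ is valid and can be made to obey these prescriptions.

In \emph{every} valid $k$-colouring, the two marked points have different colours. For Lemma~\ref{l:Rigid}, applied to the sets of ranks $1,\dots,k$, shows that the points of rank $1$ share one colour. They have value $1$ and accumulate at the origin, which has value $0$.

Next, for each $u$, join the finitely many components of the set prescribed $u$ by new arcs. Let $f$ interpolate linearly along each arc, and prescribe $u$ on it. Valid colourings obeying the earlier prescriptions extend to the arcs. So the claim of Step~1 holds for the enlarged space.

The set $P_u$ of points prescribed $u$ is now connected. The set $Q_u:=\cl{P_u}\setminus P_u$ consists of the points of rank less than $i$ in those pieces from Step~1 where rank $i$ is prescribed $u$. So $Q_u$ is closed. Also $f$ is continuous on $\cl{P_u}$, a finite union of closed sets on each of which it is continuous.

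\smallskip\noindent\emph{Step 3: enforcing the prescriptions.}
Put $\lambda_u(x):=\min\{1,\dist(x,Q_u)\}$, which is positive on $P_u$. For each $u$, attach along $z=0$ the points
\[ \big(x,\lambda_u(x)\,z\big)\quad\text{with value}\quad f(x)+\lambda_u(x)\rk(z),
\qquad x\in P_u,\ z\in\Sigma_{k-1}. \]
The resulting space is compact because $\lambda_u$ vanishes on $Q_u$. It and the extended function are semialgebraic, and are computed from $\gamma$.

Take a valid $k$-colouring of this space. Lemma~\ref{l:Rigid}, applied to the sets $\{\rk z=i\}$ over $P_u$, shows that $P_u$ is monochromatic. By Step~2, different $P_u$ have different colours. After renaming the colours, all prescriptions are obeyed. So $\gamma$ is contractible.

Conversely, take a valid semialgebraic colouring of the space of Step~2 that obeys the prescriptions. Over $P_u$, colour the ranks $1,\dots,k-1$ with the $k-1$ colours other than $u$. Near a new point, equal colour means equal rank, so $f$ is continuous on its class. New points over $P_u$ accumulate in the old space only at points $x\in\cl{P_u}$. If $x\in P_u$, their colours differ from that of $x$. If $x\in Q_u$, their values tend to $f(x)$, because $f$ is continuous on $\cl{P_u}$ and $\lambda_u$ tends to $0$. So the extended colouring is valid, and (\ref{e:Reduction}) follows.
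\qed\end{proof}

\section{Conclusion and Perspectives}
For semialgebraic problems, weak advice has a complete theory. Its least amount is the same for continuity and for computability. Every true lower bound is witnessed by a strategy in a game of $d+1$ rounds, and optimal machines can be generated from the specification. The procedure treats one input format at a time, at the cost of deciding sentences with $O(d)$ quantifier alternations. It does not produce formulas valid for all formats, such as those in \cite{Zie}.

Requiring all names of an argument to receive the same advice forces local solutions to be glued together, and this brings in homotopy theory. By Theorem~\ref{t:Undec}, no notion of witness whose existence can be tested algorithmically characterizes the cardinal of discontinuity. The following questions remain open here.

\begin{myquestion}
\begin{enumerate}
\item[a)] Is $\Ct(f)$ always attained by a semialgebraic partition when $f$ is semialgebraic? By Theorem~\ref{t:Main}a), this would give $\Ct(f)=\Cc(f)$ and make the property $\Ct(f)\le k$ semi-decidable.
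\item[b)] What is the least $k$ for which Theorem~\ref{t:Undec}b) holds?
\item[c)] Does Theorem~\ref{t:Main}b) hold for semialgebraic $g$ with infinite range?
\end{enumerate}
\end{myquestion}

\end{document}
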